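\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}

\def\A{\mathcal{A}}
\def\H{\mathrm{H}}
\def\E{\mathrm{E}}
\def\F{\mathbb{F}_2}
\def\SS{\mathbb{S}}
\def\Ext{\mathrm{Ext}}
\def\End{\mathrm{End}}
\def\oT{\overline{T}}
\def\otmf{\overline{tmf}}
\def\bM{\mathbf{M}}

\begin{document}
\title{On the $tmf$-Hurewicz image of $\A(1)$-free spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a finite spectrum whose mod $2$ cohomology is free over $\A(1)$ and lies in degrees $0$ to $\ell$. We prove that the $tmf$-Hurewicz homomorphism of $X$ is surjective if $\ell\leq 11$ and split surjective if $\ell\leq 10$. The bound $11$ is optimal. This extends Pham's surjectivity theorem for the four spectra $A_1$, which have $\ell=6$.
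\end{abstract}
\tableofcontents

\section*{Introduction}
Call a finite spectrum \emph{$\A(1)$-free} if its mod $2$ cohomology is a free module over the subalgebra $\A(1)=\langle Sq^1,Sq^2\rangle$ of the Steenrod algebra. The \emph{length} of a finite spectrum is the difference between the highest and the lowest degree of its mod $2$ cohomology. The smallest $\A(1)$-free spectra are the four versions of the spectrum $A_1$ of Davis and Mahowald \cite{DM81}, which have rank one and length $6$. Further examples are the spectra $A_1\wedge W$ with $W$ finite, and the spectra $Z$ of Bhattacharya and Egger \cite{BE20}, which have length $16$.

The unit of $tmf$, the connective spectrum of topological modular forms, induces for every $X$ a Hurewicz homomorphism
$$H:\pi_*(X)\rightarrow\pi_*(tmf\wedge X).$$
For the sphere, its image is a proper subgroup, determined by Behrens, Mahowald and Quigley \cite{BMQ23}. For $Z$ it is surjective, because $Z$ has a $v_2^1$-self map \cite{BE20}. Pham \cite{Pha19} proved that it is surjective for each version of $A_1$, and Bhattacharya, Bobkova and Quigley \cite{BBQ24} used this to construct new $192$-periodic families in the stable stems. Surjectivity does not pass to cofibers, since a relation in $tmf$-homology need not hold between preimages. We determine the exact range of lengths in which $\A(1)$-freeness alone forces it.

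\begin{Theorem}\label{main}
Let $X$ be an $\A(1)$-free finite spectrum of length $\ell$.
\begin{itemize}
\item[(a)] If $\ell\leq 11$, then $H:\pi_*(X)\rightarrow\pi_*(tmf\wedge X)$ is surjective. Moreover, every element has a preimage of the same Adams filtration.
\item[(b)] If $\ell\leq 10$, then $H$ is a split surjection of abelian groups.
\item[(c)] There is such an $X$ with $\ell=12$ and sixteen cells for which $H$ is not surjective in degree $23$.
\end{itemize}
\end{Theorem}

\noindent
There is no restriction on the rank of $\H^*X$, and $X$ is not assumed to be built from copies of $A_1$. Taking $X=A_1$ and $X=A_1\wedge DW$ strengthens Pham's theorem for $A_1$ itself.

\begin{Corollary}\label{corA1}
For each version of $A_1$, the homomorphism $\pi_*(A_1)\rightarrow\pi_*(tmf\wedge A_1)$ is split surjective. If $W$ is any finite spectrum of length at most $5$, then every map $W\rightarrow tmf\wedge A_1$ lifts to $A_1$.
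\end{Corollary}

\noindent
For instance, an element of $\pi_*(tmf\wedge A_1)$ killed by $2$, $\eta$ and $\nu$ has a preimage killed by all three. We do not decide whether (b) holds for $\ell=11$, nor whether the number $5$ in the corollary is optimal.

The application to the topological duality spectral sequence given in \cite{Pha19} extends as well. Its notation is recalled in Section \ref{TDSS}.

\begin{Theorem}\label{edge}
If $X$ is $\A(1)$-free of length at most $11$, the edge homomorphism
$$\pi_*(E_C^{h\SS^1_C}\wedge X)\rightarrow\pi_*(E_C^{hG_{24}}\wedge X)$$
is surjective. It is split surjective if the length is at most $10$.
\end{Theorem}

\noindent
Two ideas in the proof of Theorem \ref{main} come from \cite{Pha19}. The first is to lift Adams $\E_2$-classes by combining a vanishing line with periodicity under $w_2=v_2^8$. The second is to compare $g$-torsion classes with regions free of $g$-torsion, where $g$ detects $\overline{\kappa}\in\pi_{20}S^0$. Pham applies them to the generators of $\pi_*(tmf\wedge A_1)$ computed in \cite{Pha18}. No such list is available for a general $X$. We use instead an explicit formula for the differential in the complex of Davis and Mahowald \cite{DM82}, which gives uniform bounds, and we invert $g$, after which the single differential $d_3(w_2^2)=\beta g^4$ of $tmf$ controls the permanent cycles. The algebraic $tmf$-resolution with $g$ inverted is also studied in \cite{BMQ23,BBC23}. Our periodicity operators come from the results of \cite{BHHM20,BMQ23} on $M(8,v_1^8)$, which take the place of those of Bhattacharya, Egger and Mahowald \cite{BEM17} on $A_1$.

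\medskip\noindent
\textbf{Convention.} Spectra are $2$-completed and homology has coefficients in $\F$. Comodules are left comodules, bounded below and of finite type, and $\Ext_B(N)$ stands for $\Ext_B(\F,N)$. Bidegrees are written $(n,s)$, with $n$ the stem and $s$ the filtration. We measure them by
$$e=n-5s,\qquad f=n-6s.$$
Thus $g$, of bidegree $(20,4)$, has $(e,f)=(0,-4)$, and $w_2$, of bidegree $(48,8)$, has $(e,f)=(8,0)$. A class is \emph{$g$-torsion} if some power of $g$ kills it.

\section{Background and tools}
\subsection{The dual Steenrod algebra and the homology of $tmf$}
Write $\A_*=\F[\xi_1,\xi_2,\dots]$, with $\Delta\xi_k=\sum_i\xi_{k-i}^{2^i}\otimes\xi_i$. Let $\chi$ be the conjugation and $\zeta_i=\chi\xi_i$. We use the quotients
$$\A(2)_*=\F[\xi_1,\xi_2,\xi_3]/(\xi_1^8,\xi_2^4,\xi_3^2),\qquad \A(1)_*=\A(2)_*/J,\qquad J=(\xi_1^4,\xi_2^2,\xi_3).$$
The comodule algebra $\Lambda=\A(2)_*\square_{\A(1)_*}\F$ is exterior on $x_4=\zeta_1^4$, $x_6=\zeta_2^2$ and $x_7=\zeta_3$. Let $V\subset\Lambda$ be the subcomodule spanned by $1,x_4,x_6,x_7$. The quotient $\Lambda/V$ lies in degrees $\geq10$.

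By \cite{Mat16}, $\H_*tmf=\A_*\square_{\A(2)_*}\F=\F[\zeta_1^8,\zeta_2^4,\zeta_3^2,\zeta_4,\dots]$. Let $\otmf$ be the cofiber of the unit and put $\oT=\H_*\otmf$. As an $\A(2)_*$-comodule,
\begin{equation}\label{split}
\oT\cong\Sigma^8V\oplus T',
\end{equation}
where $\Sigma^8V$ is spanned by $\zeta_1^8,\zeta_2^4,\zeta_3^2,\zeta_4$ and $T'$ lies in degrees $\geq16$ \cite[Corollary 5.5]{BHHM08}.

For an $\A_*$-comodule $N$, change of rings gives a long exact sequence
\begin{equation}\label{les}
\Ext_{\A_*}(N)\xrightarrow{H}\Ext_{\A(2)_*}(N)\rightarrow\Ext_{\A_*}(\oT\otimes N)\xrightarrow{\partial}\Ext_{\A_*}(N).
\end{equation}
The map $\partial$ has bidegree $(-1,1)$, so it lowers $e$ by $6$ and $f$ by $7$. Iterating (\ref{les}) gives the algebraic $tmf$-resolution of \cite{BHHM08}, which we use in the following form.
\begin{itemize}
\item[$(*)$] If $\Ext_{\A_*}(N)$ is nonzero in bidegree $(n,s)$, then $\Ext_{\A(2)_*}(\oT^{\otimes r}\otimes N)$ is nonzero in bidegree $(n+r,s-r)$ for some $r\geq0$.
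\end{itemize}
The same holds for $N/g$, the cofiber of $g$ on $N$ in the derived category.

\subsection{The Davis--Mahowald complex}
Let $PN$ denote the $\A(1)_*$-primitives of a comodule $N$. We call $N$ \emph{$\A(1)$-free} if it is cofree over $\A(1)_*$. In that case so is $U\otimes N$ for every comodule $U$, and $P(U\otimes N)\cong U\otimes PN$.

Let $R=\F[a,b,c]$ be the symmetric algebra on $V/\F$, where $a,b,c$ are the images of $x_4,x_6,x_7$ and have filtration $1$. Their gradings are
$$\begin{array}{c|ccc}
 &a&b&c\\ \hline
(n,s)&(3,1)&(5,1)&(6,1)\\
(e,f)&(-2,-3)&(0,-1)&(1,0)
\end{array}$$
The Koszul complex $\Lambda\otimes R$, with $dx_4=a$, $dx_6=b$, $dx_7=c$, is a resolution of $\F$ by $\A(2)_*$-comodules \cite{DM82,Pha18}. If $N$ is $\A(1)$-free, then $\Lambda\otimes R\otimes N$ is an injective resolution of $N$. Hence $\Ext_{\A(2)_*}(N)$ is the cohomology of its complex of $\A(2)_*$-primitives. Setting $x_4=x_6=x_7=0$ identifies that complex with
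$$C(N)=P(R\otimes N).$$
The primitives $b^4$ and $c^8$ of $R$ represent $g$ and $w_2$; see \cite{DM82,BR21}.

We now make the differential explicit. For an element $u$ of an $\A(2)_*$-comodule $U$ with coaction $\sum\theta\otimes u'$, put $\tilde u=\sum u'\otimes\chi\theta$. The map $u\mapsto\tilde u$ is an isomorphism from $U$ onto the $\A(2)_*$-primitives of $U\otimes\A(2)_*$, and it respects products. We have
\begin{gather*}
\tilde a=a,\qquad\tilde b=b+a\xi_1^2,\qquad\tilde c=c+b\xi_1+a\xi_2,\\
\tilde x_4=x_4+\xi_1^4,\qquad\tilde x_6=x_6+x_4\xi_1^2+\xi_2^2,\qquad\tilde x_7=x_7+x_6\xi_1+x_4\xi_2+\xi_3.
\end{gather*}
Choose a graded linear retraction $N\rightarrow PN$. Together with the coaction it embeds $N$ in $\A(2)_*\otimes PN$, and the composite to $\A(1)_*\otimes PN$ is an isomorphism. Let $p$ be the projection of $\A(2)_*\otimes PN$ onto $N$ with kernel $J\otimes PN$. It is a map of $\A(1)_*$-comodules. Write $[\mu]$ for the coefficient of a monomial $\mu$ in the $\xi_i$.

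\begin{Lemma}\label{formula}
The map $r\otimes m\mapsto p(\tilde r\otimes m)$, for $r\in U\otimes R$ and $m\in PN$, identifies $U\otimes R\otimes PN$ with $C(U\otimes N)$. Under this identification,
$$d(r\otimes m)=a[\xi_1^4]\omega+b[\xi_2^2]\omega+c[\xi_3]\omega,\qquad\text{where }\omega=p(\tilde r\otimes m)-\tilde r\otimes m.$$
\end{Lemma}
\begin{proof}
The first assertion follows from $N\cong\A(1)_*\otimes PN$. The inverse map sets all $\xi_i$ equal to zero.

The complex $C(U\otimes N)$ is a subcomplex of $C(U\otimes\A(2)_*)\otimes PN$. Before the $x_i$ are set to zero, $C(U\otimes\A(2)_*)$ consists of the elements $\tilde y$ with $y\in\Lambda\otimes U\otimes R$, and $d\tilde y=\widetilde{dy}$. Setting the $x_i$ to zero turns $\tilde x_4,\tilde x_6,\tilde x_7$ into $\xi_1^4,\xi_2^2,\xi_3$. So its elements are uniquely sums $\sum\tilde r_\mu\,\mu$, where $\mu$ runs over the square-free monomials in $\xi_1^4,\xi_2^2,\xi_3$, and $d$ is the derivation with
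$$d\tilde r=0,\qquad d\xi_1^4=\tilde a,\qquad d\xi_2^2=\tilde b,\qquad d\xi_3=\tilde c.$$
Expand $\omega$ in this way. The term with $\mu=1$ vanishes, since $\omega\equiv0$ modulo $J$. It follows that $r_\mu=[\mu]\omega$ for $\mu=\xi_1^4,\xi_2^2,\xi_3$. Now apply $d$ and set the $\xi_i$ to zero.
\end{proof}

\noindent
Take $U=\F$ and write $r_{ij}=[\xi_1^i\xi_2^j]\tilde r$ for $r\in R$. The lemma becomes
\begin{equation}\label{diff}
d(rm)=(a\,r_{40}+b\,r_{02})m+\sum_{i\leq3,\ j\leq1}r_{ij}\,(a\,\alpha_{ij}m+b\,\beta_{ij}m+c\,\gamma_{ij}m).
\end{equation}
Here $\alpha_{ij}m,\beta_{ij}m,\gamma_{ij}m$ are the coefficients of $\xi_1^4,\xi_2^2,\xi_3$ in $p(\xi_1^i\xi_2^j\otimes m)$. These operators on $PN$ have degrees $i+3j-4$, $i+3j-6$ and $i+3j-7$. Since $\tilde b^2=b^2+a^2\xi_1^4$ and $\tilde c^4=c^4+b^4\xi_1^4$, every $x\in C(N)=R\otimes PN$ satisfies
\begin{equation}\label{leibniz}
d(ax)=a\,dx,\qquad d(b^2x)=a^3x+b^2dx,\qquad d(c^4x)=ab^4x+c^4dx.
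\end{equation}

\begin{Lemma}\label{small}
Let $N$ be $\A(1)$-free and write $C=C(N)$.
\begin{itemize}
\item[(a)] If $m\in PN$ has the least possible degree, then $d(c^2m)=a^2bm$ and $d((b^3+ac^2)m)=0$.
\item[(b)] For any homogeneous $m\in PN$, the component of $d(c^3m)$ in $R\otimes(PN)_{|m|}$ is $a^2bc\,m$.
\item[(c)] The following projections are quasi-isomorphisms:
$$C/b^4C\rightarrow C':=C/(a^3,b^2)C,\qquad C/c^8C\rightarrow C'':=C/(ab^4,c^4)C.$$
\end{itemize}
\end{Lemma}
\begin{proof}
(a) For $r=c^2$ and $r=b^3+ac^2$, the sum in (\ref{diff}) involves only $(i,j)=(0,0)$ and $(2,0)$. These operators have negative degree and kill $m$. The pair $(r_{40},r_{02})$ is $(0,a^2)$ in the first case and $(a^2b,a^3)$ in the second.

(b) The only operators of degree zero are $\alpha_{11}$ and $\beta_{31}$. For $r=c^3$ we have $r_{11}=r_{31}=r_{40}=0$ and $r_{02}=a^2c$.

(c) The targets are complexes by (\ref{leibniz}). Let $K$ be the kernel of the first projection, and let $K_0=b^2C/b^4C\subset K$. The composite $K_0\xrightarrow{d}K\rightarrow K/K_0$ is the bijection $b^2x\mapsto a^3x$. Hence $K=K_0\oplus dK_0$ is acyclic. For the second projection use $c^4x\mapsto ab^4x$ in the same way.
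\end{proof}

\subsection{The Adams spectral sequence and periodicity}\label{syn}
We encode Adams spectral sequences by $\F$-synthetic spectra; see \cite{Pst23} and \cite[Section 9 and Appendix A]{BHS23}. For a bounded below spectrum $Y$ of finite type, write $\pi_{n,s}Y$ for the homotopy groups of its synthetic analogue, and $\E_2(Y)$ for its Adams $\E_2$-term. There is a long exact sequence
$$\pi_{n,s+1}Y\xrightarrow{\tau}\pi_{n,s}Y\rightarrow\E_2^{n,s}(Y)\xrightarrow{\delta}\pi_{n-1,s+2}Y,$$
whose Bockstein spectral sequence is the Adams spectral sequence. The kernel of $\delta$ consists of the permanent cycles, among which we count the boundaries. The map $\tau$ raises $e$ by $5$, while $\delta$ and $d_2$ lower $e$ by $11$. Inverting $\tau$ gives $\pi_nY$, and the image of $\pi_{n,s}Y$ is the subgroup of elements of Adams filtration at least $s$.

The cofiber sequence $Y\rightarrow tmf\wedge Y\rightarrow\otmf\wedge Y$ is short exact in homology. It therefore induces a long exact sequence on $\pi_{*,*}$, whose connecting map $\partial$ has bidegree $(-1,1)$. We fix a lift of $g$ to $\pi_{20,4}S^0$ and call it $g$ too.

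By $\tau$-completeness, if $\E_2(Y)$ vanishes in a half plane $e<e_0$ or $f<f_0$, then so does $\pi_{*,*}Y$. The same is true for the synthetic cofiber $Y/g$.

We need two published computations.

\begin{Theorem}[see \cite{BR21}]\label{d3}
In the Adams spectral sequence of $tmf$, one has $d_2(w_2^2)=0$ and $d_3(w_2^2)=\beta g^4$. The class $\beta$ has bidegree $(15,3)$ and satisfies $\beta^4=g^3$.
\end{Theorem}

\noindent
Let $\bM=S^0/(\tilde2^3,v_1^8)$ be the synthetic spectrum whose Bockstein spectral sequence is the modified Adams spectral sequence of $M(8,v_1^8)$; compare \cite[Section 15]{BHS23}. Its cells have bidegrees $(0,0)$, $(1,2)$, $(17,7)$ and $(18,9)$. Let $\iota$ be its bottom cell.

\begin{Theorem}[{\cite[Section 7]{BHHM20}, \cite[Section 5]{BMQ23}}]\label{moore}
The class $w_2\iota\in\E_2(tmf\wedge\bM)$ lifts to a class $v_2^8\in\E_2(\bM)$. The class $w_2^4\iota$ lifts to a permanent cycle $v_2^{32}\in\E_2(\bM)$.
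\end{Theorem}

\section{The $tmf$-Hurewicz image of $\A(1)$-free spectra}
We first bound the source of the second map in (\ref{les}) and its target, which contains the obstructions to lifting. This gives surjectivity on $\E_2$-terms. We then choose lifts which become permanent cycles after inverting $g$, and show that these lifts are already permanent cycles.

\subsection{Vanishing regions}
\begin{Proposition}\label{lower}
Let $N$ be an $\A(1)$-free $\A(2)_*$-comodule with $PN$ in degrees $\geq k$.
\begin{itemize}
\item[(a)] $\Ext_{\A(2)_*}(N)$ vanishes for $e<k-4$, and for $e=k-4$ unless $s=2$.
\item[(b)] $g^{-1}\Ext_{\A(2)_*}(N)$ vanishes for $e<k$.
\item[(c)] $\Ext_{\A(2)_*}(N/g)$ vanishes for $f<k-7$.
\item[(d)] The map $\Ext_{\A(2)_*}(N)\rightarrow g^{-1}\Ext_{\A(2)_*}(N)$ is onto for $(e,s)=(k,3)$.
\end{itemize}
\end{Proposition}
\begin{proof}
By Lemma \ref{small}(c), $\Ext_{\A(2)_*}(N/g)$ is the cohomology of $C'$. This complex is spanned by the elements $a^ib^jc^hm$ with $i\leq2$ and $j\leq1$. They have $f\geq k-7$, which proves (c).

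They also have $e\geq k-4$, with equality only for $a^2m$ and $a^2bm$ with $|m|=k$. The second of these is a boundary, by Lemma \ref{small}(a). As $g$ preserves $e$, the part of $\Ext_{\A(2)_*}(N)$ with $e\leq k-4$ is therefore generated over $\F[g]$ by the classes $a^2m$ with $|m|=k$. They are killed by $g$, because $a^2b^4m=d(ac^4m)$. This proves (a).

Next, there is an exact sequence
$$g^{-1}\Ext_{\A(2)_*}(N)\xrightarrow{w_2}g^{-1}\Ext_{\A(2)_*}(N)\rightarrow\H^*(g^{-1}C''),$$
and $g^{-1}C''=\F[b^{\pm1},c]/(c^4)\otimes PN$ lies in $e\geq k$. So every class with $e<k$ is infinitely divisible by $w_2$, hence zero by (a). This proves (b), and shows that the second map is injective for $e=k$. The elements of $g^{-1}C''$ with $(e,s)=(k,3)$ are the $b^3m$ with $|m|=k$. They are the images of the cycles $(b^3+ac^2)m$ of $C$, which proves (d).
\end{proof}

\begin{Proposition}\label{upper}
Let $N$ be an $\A(1)$-free $\A(2)_*$-comodule with $PN$ in degrees $0$ to $5$, and put $G=\Ext_{\A(2)_*}(N)$.
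\begin{itemize}
\item[(a)] $G$ vanishes for $f>5$, and for $(e,s)=(8,0)$ and $(8,3)$.
\item[(b)] Multiplication by $w_2$ is injective on $G$, and every class with $e>8$ is divisible by $w_2$.
\item[(c)] A nonzero $g$-torsion class of $G/w_2G$ has either $e\leq5$, or $e=6$ and $s\geq5$.
\end{itemize}
\end{Proposition}
\begin{proof}
(a) The complex $C$ lies in $f\leq5$, which also covers $(e,s)=(8,0)$. Its elements with $(e,s)=(8,3)$ are the $c^3m$ with $|m|=5$. For $m\ne0$ these are not cycles, by Lemma \ref{small}(b).

(b) The group $G/w_2G$ embeds in $\H^*(C'')$, and $C''$ lies in $e\leq8$. A class $x\in G$ killed by $w_2$ comes from a class of $\H^*(C'')$ with $e=e(x)+14$. If $x\neq0$, this is at least $10$ by Proposition \ref{lower}(a), which is impossible.

(c) Suppose the class has $e\geq6$, and represent it by a cycle of $C''$. All boundaries of $C''$ have $e\leq2$. So the cycle itself is killed by a power of $b^4$, and hence lies in $aC''$. The subgroup $aC''$ lies in $e\leq6$. Its elements with $e=6$ are the $ab^jc^3m$ with $|m|=5$, and they have $s=4+j$. For $j=0$ such an element is not a cycle, since its differential has the component $a^3bc\,m$, which is nonzero in $C''$.
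\end{proof}

\noindent
The bottom cell of $\otmf$ has dimension $8$, but the obstruction groups begin later than this alone would show.

\begin{Proposition}\label{obstr}
Let $N$ be an $\A(1)$-free $\A_*$-comodule with $PN$ in degrees $\geq k$.
\begin{itemize}
\item[(a)] $\Ext_{\A_*}(\oT\otimes N)$ vanishes for $e<k+8$, and for $e=k+8$ unless $s\in\{0,3\}$.
\item[(b)] $g^{-1}\Ext_{\A_*}(\oT\otimes N)$ vanishes for $e<k+12$.
\item[(c)] $\Ext_{\A_*}(\oT\otimes N/g)$ vanishes for $f<k+4$.
\item[(d)] The map $\Ext_{\A_*}(\oT\otimes N)\rightarrow g^{-1}\Ext_{\A_*}(\oT\otimes N)$ is onto for $e=k+12$ and $s\geq4$.
\item[(e)] $\Ext_{\A_*}(N)$ vanishes for $e<k-4$, and for $e=k-4$ unless $s=2$.
\end{itemize}
\end{Proposition}
\begin{proof}
\textbf{Step 1.} We prove (a), (b), (c) and the case $s=4$ of (d) with $\A(2)_*$ in place of $\A_*$, using (\ref{split}). The primitives of $T'\otimes N$ lie in degrees $\geq k+16$. By Proposition \ref{lower}, this summand contributes nothing to the groups asserted to vanish, nor to the target in (d).

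For the other summand, put $Q=\Sigma^8(\Lambda/V)\otimes N$. Its primitives lie in degrees $\geq k+18$. There is a long exact sequence
$$\Ext_{\A(2)_*}(Q)\rightarrow\Ext_{\A(2)_*}(\Sigma^8V\otimes N)\rightarrow\Ext_{\A(2)_*}(\Sigma^8\Lambda\otimes N),$$
in which the first map has bidegree $(-1,1)$. The last group is $\Sigma^8PN$, concentrated in $s=0$. It lies in $e\geq k+8$, it vanishes after inverting $g$, and its analogue for $N/g$ lies in $f\geq k+8$. The assertions now follow from Proposition \ref{lower} for $Q$, since the first map lowers $e$ by $6$ and $f$ by $7$.

\textbf{Step 2.} Apply $(*)$ to $\oT\otimes N$ and to $\oT\otimes N/g$. The $r$-th term is evaluated at $(e+6r,f+7r)$, while the primitives of $\oT^{\otimes r}\otimes N$ lie in degrees $\geq k+8r$. So Step 1 gives (a) and (c). By (a), for fixed $e$ the iteration of (\ref{les}) stops after a number of steps independent of $s$. Hence $(*)$ remains valid with $g$ inverted, and (b) follows. Part (e) follows from (a), Proposition \ref{lower}(a) and (\ref{les}).

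\textbf{Step 3.} We prove (d). If $s\geq5$, then $f\leq k+7$. A class $g^{-j}x$ of this bidegree with $j\geq1$ has $f(x)\leq k+3$. By (c), $x$ is divisible by $g$, so we can lower $j$ until it is $0$.

For $s=4$, apply (a) and (b) to $\oT\otimes N$ in place of $N$. They show that for $e=k+12$ the restriction
$$\Ext_{\A_*}(\oT\otimes N)\rightarrow\Ext_{\A(2)_*}(\oT\otimes N)$$
is surjective, and is injective after inverting $g$. So this case follows from Step 1.
\end{proof}

\subsection{The algebraic $tmf$-Hurewicz homomorphism}
In this subsection and the next, $X$ is $\A(1)$-free with homology in degrees $0$ to $11$. Since $\A(1)$ has top degree $6$, the primitives $P\H_*X$ lie in degrees $0$ to $5$. The ring spectrum $\End(X)=X\wedge DX$ acts on $X$.

\begin{Proposition}\label{period}
There are classes $w,v\in\E_2(\End(X))$ with $H(w)=w_2\cdot1$ and $H(v)=w_2^4\cdot1$, such that $d_2(w^2)=0$ and $v$ is a permanent cycle.
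\end{Proposition}
\begin{proof}
The homology of $\End(X)$ is $\A(1)$-free and lies in degrees $\geq-11$. By Proposition \ref{obstr}(e), the group $\pi_{n,s}\End(X)$ vanishes for $e<-15$ and for $(n,s)=(0,3)$. The upper cells of $\bM$ are attached along spheres of bidegrees $(0,3)$, $(16,8)$ and $(17,10)$, which have $e=-15$, $-24$ and $-33$. So the unit extends to a synthetic map $\varphi:\bM\rightarrow\End(X)$. With the notation of Theorem \ref{moore}, put $w=\varphi_*(v_2^8)$ and $v=\varphi_*(v_2^{32})$.

Consider the product of $\varphi$ with itself, a map $\bM\wedge\bM\rightarrow\End(X)$, and its composite with the symmetry of $\bM\wedge\bM$. On the union of $\bM\wedge S^0$ and $S^0\wedge\bM$, both restrict to the fold map followed by $\varphi$. Their difference therefore factors through $(\bM/S^0)\wedge(\bM/S^0)$. All cells of the latter have $e\leq-18$, so the difference is null. Thus any two classes in the image of $\varphi_*:\E_2(\bM)\rightarrow\E_2(\End(X))$ commute. This applies to $w$ and $d_2w$, and gives $d_2(w^2)=0$.
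\end{proof}

\begin{Theorem}\label{alg}
The homomorphism $H:\E_2(X)\rightarrow\E_2(tmf\wedge X)$ has the following properties.
\begin{itemize}
\item[(a)] It is surjective.
\item[(b)] After inverting $g$, it is injective for $e\leq5$.
\item[(c)] Every $g$-torsion class has a $g$-torsion preimage.
\end{itemize}
\end{Theorem}
\begin{proof}
(a) We have $H(wz)=w_2H(z)$. By Proposition \ref{upper}(b), it is enough to lift the classes with $e\leq8$. By (\ref{les}) and Proposition \ref{obstr}(a), an obstruction can occur only for $(e,s)=(8,0)$ or $(8,3)$. There $\E_2(tmf\wedge X)$ is zero, by Proposition \ref{upper}(a).

(b) This follows from (\ref{les}) and Proposition \ref{obstr}(b).

(c) Let $x$ be $g$-torsion. We use induction on $e(x)$, which is bounded below. If $x=w_2x'$, then $x'$ is $g$-torsion because $w_2$ acts injectively, and we multiply a $g$-torsion preimage of $x'$ by $w$.

Otherwise Proposition \ref{upper}(c) applies. Choose any preimage $z$ of $x$. If $e(x)\leq5$, then $z$ is $g$-torsion by (b). Suppose $e(x)=6$ and $s(x)\geq5$. After inverting $g$ we have $z=\partial u$, where $u$ has $e=12$ and $s\geq4$. By Proposition \ref{obstr}(d), $u$ comes from a class $u_0\in\E_2(\otmf\wedge X)$. Then $z-\partial u_0$ is a $g$-torsion preimage of $x$.
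\end{proof}

\subsection{The topological $tmf$-Hurewicz homomorphism}
Call a class $x$ of an $\E_2$-term \emph{locally permanent} if it becomes a permanent cycle after inverting $g$, that is, if $\delta x$ is $g$-torsion.

\begin{Lemma}\label{homotopy}
\begin{itemize}
\item[(a)] The group $\pi_{*,*}(\otmf\wedge X)$ has no nonzero $g$-torsion for $f\leq0$.
\item[(b)] The map $H:g^{-1}\pi_{*,*}X\rightarrow g^{-1}\pi_{*,*}(tmf\wedge X)$ is injective for $e\leq5$.
\end{itemize}
\end{Lemma}
\begin{proof}
(a) An element of bidegree $(n,s)$ killed by $g$ comes from $\pi_{n+21,s+3}(\otmf\wedge X/g)$, where $f$ is larger by $3$. For $f\leq0$ this group is zero, by Proposition \ref{obstr}(c) and Section \ref{syn}. Since $g$ lowers $f$, all its powers are injective in this range.

(b) By Proposition \ref{obstr}(b), every element of $g^{-1}\pi_{*,*}(\otmf\wedge X)$ with $e<12$ is divisible by $\tau$. These groups vanish for $e<8$, by Proposition \ref{obstr}(a). So they vanish for $e<12$, and the long exact sequence gives the claim.
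\end{proof}

\begin{Proposition}\label{local}
Every locally permanent class $y\in\E_2(tmf\wedge X)$ has a locally permanent preimage in $\E_2(X)$.
\end{Proposition}
\begin{proof}
Put $L=g^{-1}\E_2(tmf\wedge X)$ and let $B\subset L$ be the image of $d_2$. By Propositions \ref{lower}(b) and \ref{upper}(b), $L$ is free over $\F[w_2]$ on classes $u$ with $0\leq e(u)\leq8$. As $d_2$ lowers $e$ by $11$,
$$d_2(w_2^{2i}u)=0,\qquad d_2(w_2^{2i+1}u)=w_2^{2i}\,d_2(w_2u),$$
and $d_2(w_2u)$ has $e\leq5$. Therefore
\begin{equation}\label{bdry}
B=0\ \text{ for }6\leq e\leq15,\qquad B=w_2^2B\ \text{ for }e\geq16.
\end{equation}

We use induction on $e(y)$. If $e(y)\leq16$, take any preimage $z$. Then $\delta z$ has $e\leq5$, and $H(\delta z)=\delta y$ is $g$-torsion. So $z$ is locally permanent by Lemma \ref{homotopy}(b).

If $e(y)>16$, then $y=w_2^2x$ by Proposition \ref{upper}(b). We work in the spectral sequence with $g$ inverted. From $0=d_2y=w_2^2d_2x$ we see that $x$ is a $d_2$-cycle. Let $t\in L$ represent $d_3x$; it is a permanent cycle. By Theorem \ref{d3}, the equation $d_3y=0$ says that
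$$\beta g^4x+w_2^2t\in B.$$
The class $\beta g^4$ is a permanent cycle, and so is its inverse $g^{-19}(\beta g^4)^3$. Hence in $L$
\begin{equation}\label{decomp}
x=x_0+w_2^2x_1,\qquad\text{with $x_0\in B$ and $x_1$ a permanent cycle.}
\end{equation}
If $e(x)\leq15$, then $x_1=0$, because $L$ vanishes for $e<0$. There are three cases.

\textbf{Case 1: $e(x)\leq5$.} Here $x=d_2u$ for some $u\in L$. Choose preimages $\hat x\in\E_2(X)$ of $x$ and $\hat u\in g^{-1}\E_2(X)$ of $u$. By Theorem \ref{alg}(b), $\hat x=d_2\hat u$ after inverting $g$. So the preimage $w^2\hat x$ of $y$ becomes the boundary $d_2(w^2\hat u)$, and is locally permanent.

\textbf{Case 2: $6\leq e(x)\leq15$.} By (\ref{bdry}), $x$ is zero in $L$. So $y$ is $g$-torsion. Theorem \ref{alg}(c) provides a $g$-torsion preimage, which is locally permanent.

\textbf{Case 3: $e(x)\geq16$.} By (\ref{bdry}) and (\ref{decomp}), $x=w_2^2x_2$ in $L$ for a permanent cycle $x_2$. Thus $x$ is $g$-torsion modulo $w_2$, and Proposition \ref{upper}(c) shows that $x=w_2x''$ already in $\E_2(tmf\wedge X)$. We have $x''=w_2x_2$ in $L$ and $e(x'')\geq8$, so the same argument gives $x''=w_2x'$. The class $x'$ maps to $x_2$, hence is locally permanent, and $y=w_2^4x'$. By induction $x'$ has a locally permanent preimage $z'$. Then $vz'$ is a locally permanent preimage of $y$.
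\end{proof}

\begin{Theorem}\label{top}
The homomorphism $H:\pi_{n,s}X\rightarrow\pi_{n,s}(tmf\wedge X)$ is surjective for all $(n,s)$.
\end{Theorem}
\begin{proof}
We use induction on $e=n-5s$. The target is zero for $e<-4$. Let $y\in\pi_{n,s}(tmf\wedge X)$, with image $\bar y$ in the $\E_2$-term. Multiples of $\tau$ lie in the image of $H$ by induction. So it is enough to lift $\bar y$ to a permanent cycle. We may assume $\bar y\neq0$, and then $f(y)\leq5$ by Proposition \ref{upper}(a).

Let $z$ be a locally permanent preimage of $\bar y$, given by Proposition \ref{local}. Since $H(\delta z)=\delta\bar y=0$, we can write
$$\delta z=\partial u,\qquad u\in\pi_{n,s+1}(\otmf\wedge X).$$
Here $e(u)=e-5$ and $f(u)\leq-1$. For large $j$ we have $\partial(g^ju)=g^j\delta z=0$. So $g^ju$ is the image of an element $y'\in\pi_{*,*}(tmf\wedge X)$ with $e(y')=e-5$. By induction $y'$ comes from $X$, and hence $g^ju=0$. Lemma \ref{homotopy}(a) now gives $u=0$. Thus $\delta z=0$.
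\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a) and (b)]
After a suspension, the homology of $X$ lies in degrees $0$ to $\ell$. Part (a) is then Theorem \ref{top} together with the description of the Adams filtration in Section \ref{syn}.

Let $\ell\leq10$, and let $y\in\pi_n(tmf\wedge X)$ have order $2^j$ with $j\geq1$. Then $y$ is the boundary of an element of $\pi_{n+1}(tmf\wedge X\wedge S^0/2^j)$. The spectrum $X\wedge S^0/2^j$ is $\A(1)$-free of length $\ell+1$, so this element lifts to $\pi_{n+1}(X\wedge S^0/2^j)$ by (a). The boundary of the lift is a preimage of $y$ killed by $2^j$. The group $\pi_n(tmf\wedge X)$ is finite. Writing it as a sum of cyclic groups and lifting each generator in this way gives a section.
\end{proof}

\subsection{A counterexample of length $12$}
Let $N\subset\A_*$ be the subcomodule with basis
$$1,\quad\xi_1,\quad\xi_1^2,\quad\xi_1^3,\quad\xi_2,\quad\xi_1\xi_2,\quad\xi_1^2\xi_2,\quad\xi_1^3\xi_2+\xi_1^6.$$
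It maps isomorphically to $\A(1)_*$, so by \cite{DM81} it is the homology of a version of $A_1$. We fix this version. No element of $N$ involves the monomials $\xi_1^4$, $\xi_2^2$ or $\xi_3$. Lemma \ref{formula} therefore gives $C(U\otimes N)=U\otimes R$, with
\begin{equation}\label{simple}
dr=a[\xi_1^4]\tilde r+b[\xi_2^2]\tilde r+c[\xi_3]\tilde r.
\end{equation}

For $x\in\A_*$, let $\theta(x)$ be the coefficient of $\xi_1^2$ in the right-hand factor of $\Delta x$. The operator $\theta$ is a map of left comodules. It sends the basis above to
$$0,\quad0,\quad1,\quad\xi_1,\quad0,\quad\xi_1^2,\quad\xi_2,\quad\xi_1\xi_2,$$
so it defines a class in $\E_2^{-2,0}(\End(A_1))$. The element $\delta\theta$ has $e=-13$, and $\pi_{*,*}\End(A_1)$ vanishes for $e<-10$ by Proposition \ref{obstr}(e). Hence $\theta$ is induced by a map $q:A_1\rightarrow\Sigma^2A_1$. On $C(N)=R$ it acts by $r\mapsto r_{20}$.

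By (\ref{simple}), $bc^2$ is a cycle of bidegree $(17,3)$. It is a permanent cycle, because $\delta(bc^2)$ has $e=-9$. Let $y\in\pi_{17}(tmf\wedge A_1)$ be an element which it represents. Then $qy\in\pi_{15}(tmf\wedge A_1)$ is represented by $\theta(bc^2)=b^3+ac^2$. Let $\sigma\in\pi_7S^0$ be the Hopf element.

\begin{Proposition}\label{sigma}
If $\hat y\in\pi_{17}A_1$ is any preimage of $y$, then $\sigma\cdot q\hat y\neq0$ in $\pi_{22}A_1$.
\end{Proposition}
\begin{proof}
\textbf{Step 1.} We show that $\E_2(A_1)$ vanishes in the bidegrees
$$(17,0),\quad(17,1),\quad(15,2),\quad(23,0),\quad(23,1),\quad(23,2).$$
This is clear for $s=0$. For $(23,1)$, recall that $\Ext^1_{\A_*}(\F)$ is concentrated in the internal degrees $2^i$, and that $N$ lies in degrees $0$ to $6$.

For the other three, let $R^j$ be the part of $R$ of filtration $j$. By $(*)$ it is enough that $R^{s-r}\otimes\oT^{\otimes r}$ vanish in internal degree $n+s$ for all $r$. Now $R^1$ lies in internal degrees $4,6,7$, and $R^2$ in degrees $\leq14$. Up to degree $25$, the comodule $\oT$ lies in degrees $8,12,14,15,16,20,22,23,24$. So degree $18$ does not occur for $s=1$, and degrees $17$ and $25$ do not occur for $s=2$.

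\textbf{Step 2.} By Step 1, $\hat y$ has Adams filtration at least $2$, and then $q\hat y$ has filtration at least $3$. Let $z\in\E_2^{15,3}(A_1)$ represent $q\hat y$. Since $\E_2(tmf\wedge A_1)$ vanishes in bidegrees $(16,0)$ and $(16,1)$, no differential hits its bidegree $(15,3)$. Thus $H(z)=b^3+ac^2$.

\textbf{Step 3.} We show that $h_3z\neq0$. The class $\zeta_1^8\in\oT$ is primitive and $\partial(\zeta_1^8)=h_3$, so $h_3z=\partial(\zeta_1^8\cdot z)$. The map $\partial$ is injective for $A_1$, by Theorem \ref{alg}(a). It is therefore enough to see that $\zeta_1^8\cdot z$ has nonzero restriction to $\A(2)_*$. By (\ref{split}), this means that $b^3+ac^2$ is not a boundary in $C(V\otimes N)=V\otimes R$.

The part of $V\otimes R^2$ of internal degree $18$ has basis $x_4c^2$, $x_6b^2$, $x_7ac$. Formula (\ref{simple}) gives
$$d(x_4c^2)=d(x_7ac)=ac^2+x_4a^2b,\qquad d(x_6b^2)=b^3+x_6a^3.$$
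The element $b^3+ac^2$ is not in the span of these.

Finally, $h_3z$ has bidegree $(22,4)$, so by Step 1 it is not hit by a differential. It represents $\sigma\cdot q\hat y$, which is therefore nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Define $X$ by the cofiber sequence
$$\Sigma^5A_1\xrightarrow{\sigma q}A_1\rightarrow X\rightarrow\Sigma^6A_1.$$
As $\sigma q$ is zero in homology, $X$ is $\A(1)$-free of length $12$, with sixteen cells. Since $\sigma$ is zero in $\pi_7tmf$, the element $\Sigma^6y$ lifts to $\pi_{23}(tmf\wedge X)$. A preimage of such a lift in $\pi_{23}X$ would project to a preimage $\hat y$ of $y$ with $\sigma\cdot q\hat y=0$. This contradicts Proposition \ref{sigma}.
\end{proof}

\subsection{The edge homomorphism of the duality spectral sequence}\label{TDSS}
Let $E_C$ be the Lubin--Tate spectrum of the supersingular curve $C:y^2+y=x^3$ over $\mathbb{F}_4$. Let $\SS_C$ be its stabiliser group, $\SS_C^1$ the kernel of the reduced determinant, and $G_{24}\subset\SS_C^1$ the automorphism group of $C$. The topological duality spectral sequence is constructed in \cite{BG18}, and its edge homomorphism is induced by the inclusion $G_{24}\subset\SS_C^1$. The deduction below follows that of \cite{Pha19} for $A_1$.

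\begin{proof}[Proof of Theorem \ref{edge}]
The Milnor primitives $Q_0$ and $Q_1$ act acyclically on $\H^*X$, so $X$ has type at least $2$. Let $\mathrm{Tel}(X)$ be the telescope of a $v_2$-self map \cite{HS98}. Passing to the colimit in Theorem \ref{main}(a) shows that $\mathrm{Tel}(X)\rightarrow tmf\wedge\mathrm{Tel}(X)$ is surjective on homotopy groups.

The map $\mathrm{Tel}(X)\rightarrow L_2X\simeq L_{K(2)}X$ is a $BP$-equivalence \cite{Rav92}. It is then a $tmf$-equivalence, because the smash product of $tmf$ with a certain finite spectrum of type $0$ is the complex orientable ring spectrum $tmf_1(3)$ \cite{Mat16}. Hence
$$L_{K(2)}X\rightarrow tmf\wedge L_2X\simeq L_{K(2)}(tmf\wedge X)$$
is surjective on homotopy groups.

The map $E_C^{h\SS_C}\rightarrow E_C^{hG_{24}}$ is a sum of two copies of the unit $L_{K(2)}S^0\rightarrow L_{K(2)}tmf$; see \cite[Lemma 1.37]{BG18} and \cite[Section 2.3]{Pha19}. So it is surjective on homotopy groups after smashing with $X$. It factors through $E_C^{h\SS_C^1}$, which proves the first assertion.

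The groups $\pi_n(E_C^{hG_{24}}\wedge X)$ are finite, since $X$ has type at least $2$. The second assertion therefore follows from the first, applied to the spectra $X\wedge S^0/2^j$, exactly as in the proof of Theorem \ref{main}(b).
\end{proof}

\end{document}
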